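\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,booktabs,array}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks=true]{hyperref}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\std}{\,\mathrm{d}}
\newcommand{\ctree}{c_{\mathrm{tree}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\subjclass[2020]{68R12 (primary); 30L05, 46B85, 51M10, 68Q17 (secondary)}
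\keywords{Hyperbolic space, bi-Lipschitz distortion, hardness of approximation,
Lorentz--Gram matrix, positive-semidefinite kernel, tree metric}

\begin{document}

\title{The distortion problem for Lobachevsky space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least distortion with which a finite metric space embeds in Hilbert space can be computed in polynomial time, by a theorem of Linial, London and Rabinovich. We show that this theorem has no counterpart in constant negative curvature, even up to a constant factor, unless $\mathrm{P}=\mathrm{NP}$. For $n$-point metric spaces, the least distortion in hyperbolic space of unrestricted dimension and curvature is NP-hard to approximate within a constant multiple of $(\log\log n)^{1/4}$. It can be approximated in polynomial time within a constant multiple of $(\log\log n)^{1/2}$. The second result follows from a sharp embedding theorem: every $n$-point subset of infinite-dimensional hyperbolic space has Euclidean distortion $O(\sqrt{\log\log n})$.
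\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a finite metric space embeds isometrically in a space of constant curvature is a question about the eigenvalues of one matrix. This was shown by Schoenberg for Euclidean space \cite{Sch} and by Krein for Lobachevsky space, where the matrix $[\cosh d(x_i,x_j)]$ must have exactly one positive eigenvalue; see \cite[Theorems~2.2 and~3.1]{BGKP}. When there is no isometric embedding, one looks for an embedding of least distortion. Linial, London and Rabinovich \cite{LLR} observed that the Euclidean version of this problem is a semidefinite program, provided the dimension is not restricted, and so can be solved to any accuracy in polynomial time.

Hyperbolic embeddings are now widely used to represent networks and hierarchical data \cite{Kri,NK,Sala}, and it is natural to ask for the same guarantee there. The Euclidean argument does not apply, since the Gram matrices of Lobachevsky space do not form a convex set \cite[Section~2.3]{BGKP}. There are methods for embedding trees \cite{Sarkar}, for recovering exactly hyperbolic data \cite{Sala} and for completing data given on a chordal graph \cite{PV}, and there are semidefinite relaxations \cite{TD}. As far as we know, it has remained open whether the least distortion of a general metric can be computed efficiently, or approximated within a constant factor.

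\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}L{0.27\textwidth}L{0.28\textwidth}L{0.37\textwidth}@{}}
\toprule
 & \textbf{Euclidean} & \textbf{Hyperbolic}\\
\midrule
Test for isometric embedding & $d^2$ conditionally negative definite & $\cosh\circ\, d$ has one positive eigenvalue\\
Worst distortion of a tree & $\Theta(\sqrt{\log\log n})$ \cite{Bou,Mat} & $1$ \cite{Sarkar}\\
Ratio attained in polynomial time & $1+\eps$ \cite{LLR} & $O\bigl((\log\log n)^{1/2}\bigr)$, Corollary~\ref{cor:alg}\\
Ratio shown to be NP-hard & none & $\Omega\bigl((\log\log n)^{1/4}\bigr)$, Theorem~\ref{thm:hard}\\
\bottomrule
\end{tabular}
\vspace{3pt}
\caption{The distortion problem for $n$ points in unrestricted dimension.}
\end{table}

We answer this question in the negative, and we determine the best approximation ratio up to the value of an exponent. Let $c_2(X)$ and $c_\cL(X)$ be the least distortions of an $n$-point metric space $X$ in Hilbert space and in infinite-dimensional Lobachevsky space~$\cL$. Distortion is unchanged when $X$ is rescaled, so $c_\cL(X)$ is the optimum over all dimensions and all negative curvatures. We prove that
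\begin{equation}\label{eq:intro1}
c_\cL(X)\le c_2(X)\le C\sqrt{\log\log n}\;c_\cL(X)\qquad(n\ge3)
\end{equation}
for an absolute constant $C$, and that the order of this factor is sharp. Thus the Euclidean semidefinite program approximates $c_\cL(X)$ within $O(\sqrt{\log\log n})$. In the other direction, there is an absolute constant $\kappa>0$ such that it is NP-hard to approximate $c_\cL(X)$ within the factor
\begin{equation}\label{eq:intro2}
\kappa\,(\log\log n)^{1/4}.
\end{equation}
If $\mathrm{P}\ne\mathrm{NP}$, the best polynomial-time ratio is therefore $(\log\log n)^{\Theta(1)}$.

To prove (\ref{eq:intro1}) we divide hyperbolic distances into three ranges. Bounded distances are handled by the reciprocal of the Lorentz form, which is a positive-semidefinite kernel. Distances of order at least $\log n$ are handled by Gromov's approximation by trees, together with Matou\v{s}ek's embedding of trees. Only $O(\log\log n)$ dyadic scales lie between these ranges, and for each we construct a map whose constants do not depend on the dimension. In fixed dimension, large-scale Hilbert-space embeddings can be obtained from embeddings into products of trees \cite{BS,BrS}, but the number of trees grows with the dimension.

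To prove (\ref{eq:intro2}) we encode a graph in a metric space whose distortion in trees is $O(L)$ if the graph is $3$-colourable and $\Omega(L^2)$ otherwise. We then attach a very small copy of a deep binary tree. An embedding in $\cL$ at a large scale is close to an embedding in a tree, and an embedding at a small scale puts the binary tree in a nearly Euclidean region. The reduction is deterministic and does not use the PCP theorem.

Polynomial factors of inapproximability are known for embeddings in the line \cite{BCIS} and in Euclidean space of fixed dimension \cite{MS}. There the difficulty comes from the bound on the dimension, whereas here it comes from the curvature. Algorithms for embedding general metrics in trees were studied in \cite{BIS}.

Section~\ref{sec:prelim} collects the facts that we need about $\cL$. The inequality (\ref{eq:intro1}) is proved in Section~\ref{sec:hilbert}, and the reduction occupies Sections~\ref{sec:graphs} and~\ref{sec:hard}. Section~\ref{sec:conclusion} describes what is left open, and the appendix contains two elementary lemmas.

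\subsection{Notation}

A map $f$ from a finite metric space $X$ to a metric space $Y$ has \emph{distortion} at most $D$ if there is a \emph{scale} $\lambda>0$ such that
\[
\lambda\,d_X(x,x')\le d_Y\bigl(f(x),f(x')\bigr)\le\lambda D\,d_X(x,x')\qquad(x,x'\in X).
\]
The infimum of such $D$ over all maps is $c_Y(X)$. A \emph{metric tree} is a finite tree whose edges are intervals of positive length, with the path metric, and $[z,z']$ denotes the segment between two of its points. We let $\ctree(X)$ be the infimum of $c_Y(X)$ over all metric trees~$Y$. Hyperbolic space of dimension $k$ is denoted by $\HH^k$. Logarithms are natural unless a base is shown.

An algorithm \emph{approximates $c_\cL$ within $\alpha(n)$} if, given the rational distances of an $n$-point metric space $X$, it returns a number between $c_\cL(X)$ and $\alpha(n)c_\cL(X)$ whenever $n$ is sufficiently large.

\section{Preliminaries}\label{sec:prelim}

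We use the half-space model $\cL=\ell^2\times\R$, in which the point $(y,t)$ lies at height $e^t$ above~$y$. The distance $d$ between $x=(y,t)$ and $x'=(y',t')$ is given by
\begin{equation}\label{eq:dist}
\cosh d=\cosh(t-t')+\tfrac12e^{-t-t'}\|y-y'\|^2 .
\end{equation}
The space $\cL$ is geodesic and contains an isometric copy of each $\HH^k$. From (\ref{eq:dist}) we see that
\begin{equation}\label{eq:coords}
|t-t'|\le d\qquad\text{and}\qquad e^{-(t+t')/2}\|y-y'\|\le2\sinh(d/2)\le e^{d/2}.
\end{equation}
Let
\[
\tau(x,x'):=\max\bigl\{\|y-y'\|,\ e^t,\ e^{t'}\bigr\}.
\]
Then $\tau^2e^{-t-t'}\le e^d$ by (\ref{eq:coords}), and $e^d\le2\cosh d\le3\tau^2e^{-t-t'}$ by (\ref{eq:dist}). Hence
\begin{equation}\label{eq:tau}
d-\log3\le2\log\tau(x,x')-t-t'\le d .
\end{equation}

\subsection{Short distances}

In the hyperboloid model, a point of $\cL$ has the form $x_0(1,v)$ with $x_0\ge1$ and $\|v\|<1$, and
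\[
\sech d(x,x')=\frac{1}{x_0x_0'}\sum_{k=0}^\infty\langle v,v'\rangle^k .
\]
The kernel $\sech\circ\,d$ is therefore positive semidefinite; see \cite{FH} and \cite[Section~3.3]{BGKP}. Hence there is a map $G$ from $\cL$ to the unit sphere of a Hilbert space with
\[
\|G(x)-G(x')\|^2=2\bigl(1-\sech d(x,x')\bigr).
\]
Lemma~\ref{lem:sech} now gives the following.

\begin{proposition}\label{prp:short}
The map $G$ is $1$-Lipschitz, and $\|G(x)-G(x')\|\ge d(x,x')/6$ whenever $d(x,x')\le8$.
\end{proposition}

\subsection{Long distances}

The next result is a case of Gromov's tree-approximation lemma \cite{Gro}. We include the proof to show that the constant does not depend on the dimension.

\begin{proposition}\label{prp:long}
If $X\subseteq\cL$ has $n$ points then there is a map $g$ from $X$ to a metric tree $(T,d_T)$ such that
\[
d(x,x')-\log(3n^2)\le d_T\bigl(g(x),g(x')\bigr)\le d(x,x')\qquad(x,x'\in X).
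\]
\end{proposition}

\begin{proof}
For distinct $x$, $x'\in X$, let $\tau^*(x,x')$ be the minimum of $\max_i\tau(x_{i-1},x_i)$ over all sequences $x=x_0,\ldots,x_k=x'$ in $X$. The minimum is attained by a sequence without repetitions, and $\tau$ satisfies the triangle inequality, so
\[
\tau/n\le\tau^*\le\tau .
\]
Moreover, $\tau^*$ satisfies the ultrametric inequality and $\tau^*(x,x')\ge\max\{e^t,e^{t'}\}$.

Choose $M$ larger than every value of $\log\tau$ on $X\times X$, and take a copy of the interval $[t,M]$ for each $x=(y,t)\in X$. Glue the intervals belonging to $x$ and $x'$ along $[\log\tau^*(x,x'),M]$. The ultrametric inequality makes these identifications transitive, and the result is a metric tree. If $g(x)$ is the lower end of the interval belonging to $x$ then
\[
d_T\bigl(g(x),g(x')\bigr)=2\log\tau^*(x,x')-t-t'\qquad(x\ne x').
\]
The claim follows from (\ref{eq:tau}).
\end{proof}

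\subsection{Five known results}

Let $B_h$ be the vertex set of the complete binary tree of depth~$h$, with the graph metric. We use the following results without proof.

\begin{theorem}\label{thm:known}
There are absolute constants $C_0$ and $\beta>0$ such that the following hold.
\begin{itemize}
\item[(1)] \textup{(Matou\v{s}ek \cite{Mat}.)} If $X$ consists of at most $n$ points of a metric tree, where $n\ge3$, then $c_2(X)\le C_0\sqrt{\log\log n}$.
\item[(2)] \textup{(Bourgain \cite{Bou}.)} For every $h\ge2$ we have $c_2(B_h)\ge\beta\sqrt{\log_2h}$.
\item[(3)] \textup{(Sarkar \cite{Sarkar}.)} If $X$ is a finite subset of a metric tree then $c_{\HH^2}(X)=1$.
\item[(4)] \textup{(Linial, London and Rabinovich \cite{LLR}.)} Given a finite metric space $X$ with rational distances, a Euclidean embedding with distortion at most $2c_2(X)$ can be found in polynomial time.
\item[(5)] \textup{(Garey, Johnson and Stockmeyer \cite{GJS}.)} It is NP-complete to decide whether a graph of maximum degree at most $4$ is $3$-colourable.
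\end{itemize}
\end{theorem}

By (3), every finite metric space $X$ satisfies
\begin{equation}\label{eq:chain}
c_\cL(X)\le c_{\HH^k}(X)\le c_{\HH^2}(X)\le\ctree(X)\qquad(k\ge2).
\end{equation}

\section{Embedding in Hilbert space}\label{sec:hilbert}

Propositions~\ref{prp:short} and~\ref{prp:long} leave untreated the distances between a constant and a multiple of $\log n$. We deal with these one dyadic scale at a time.

\subsection{A single scale}

The map below spreads each point along the vertical ray above it. The same device is familiar from embeddings of trees; see, for example, \cite{BrS}. To compare different rays we use a Gaussian kernel, which keeps the estimates free of the dimension.

Since the Gaussian kernel is positive semidefinite, there is a map $\Phi$ from $\ell^2$ to the unit sphere of a Hilbert space $\cH$ such that
\[
\langle\Phi(y),\Phi(y')\rangle=e^{-\|y-y'\|^2/2},\qquad\text{and so}\qquad\|\Phi(y)-\Phi(y')\|\le\|y-y'\|.
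\]
Fix $R\ge1$ and let $w(s):=\max\bigl\{0,\min\{s,2R-s\}\bigr\}$. This function is supported on $[0,2R]$, and
\[
\int_\R w(s)^2\std s=\frac{2R^3}{3},\qquad\int_\R w'(s)^2\std s=2R .
\]
We define $F_R:\cL\to L^2(\R;\cH)$ by setting
\[
F_R(y,t)(s):=R^{-1/2}\,w(s-t)\,\Phi(e^{-s}y).
\]
Every vector $F_R(x)$ has squared norm $2R^2/3$.

\begin{proposition}\label{prp:scale}
The map $F_R$ is $2$-Lipschitz, and $\|F_R(x)-F_R(x')\|\ge R/2$ whenever $d(x,x')\ge8R$.
\end{proposition}

\begin{proof}
Let $x=(y,t)$ and $x'=(y',t')$, with $t\ge t'$, and write $d=d(x,x')$. We have
\[
\|F_R(y',t)-F_R(y',t')\|\le R^{-1/2}\|w'\|_{L^2}\,|t-t'|=\sqrt2\,|t-t'|
\]
and
\[
\|F_R(y,t)-F_R(y',t)\|^2\le e^{-2t}\|y-y'\|^2\int_0^\infty s^2e^{-2s}\std s=\tfrac14e^{-2t}\|y-y'\|^2 .
\]
As $e^{-t}\le e^{-(t+t')/2}$, it follows from (\ref{eq:coords}) that
\[
\|F_R(x)-F_R(x')\|\le\sqrt2\,d+\sinh(d/2).
\]
We apply this to $k$ equal pieces of the geodesic from $x$ to $x'$ and let $k\to\infty$. This gives the Lipschitz constant $\sqrt2+\frac12<2$.

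Now suppose $d\ge8R$. By (\ref{eq:tau}),
\[
2\bigl(\log\tau(x,x')-t\bigr)+(t-t')\ge8R-\log3\ge6R,
\]
so either $t-t'\ge2R$ or $\|y-y'\|\ge e^{t+2R}$. In the first case the supports of $F_R(x)$ and $F_R(x')$ have at most one point in common. In the second case
\[
\langle\Phi(e^{-s}y),\Phi(e^{-s}y')\rangle\le e^{-1/2}\qquad(s\le t+2R).
\]
In both cases $\langle F_R(x),F_R(x')\rangle\le\frac23e^{-1/2}R^2$, and therefore
\[
\|F_R(x)-F_R(x')\|^2\ge\tfrac43\bigl(1-e^{-1/2}\bigr)R^2\ge R^2/4 .\qedhere
\]
\end{proof}

\subsection{All scales together}

\begin{theorem}\label{thm:hilbert}
There is an absolute constant $C$ such that every subset $X$ of $\cL$ with $n\ge3$ points satisfies $c_2(X)\le C\sqrt{\log\log n}$.
\end{theorem}

\begin{proof}
Let $\ell:=\log(3n^2)$ and let $J$ be the set of integers $j\ge0$ with $2^j\le\ell$. By Proposition~\ref{prp:long} and Theorem~\ref{thm:known}(1), there is a map $M$ from $X$ to a Hilbert space such that
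\[
d(x,x')-\ell\le\|M(x)-M(x')\|\le C_0\sqrt{\log\log n}\;d(x,x').
\]
Consider the orthogonal direct sum
\[
F:=G\oplus M\oplus\bigoplus_{j\in J}F_{2^j}.
\]
The square of its Lipschitz constant is at most
\[
1+C_0^2\log\log n+4(1+\log_2\ell)=O(\log\log n).
\]

It remains to show that $\|F(x)-F(x')\|\ge d/32$, where $d=d(x,x')$. If $d\le8$ then the summand $G$ separates $x$ and $x'$ by at least $d/6$. If $d\ge2\ell$ then $M$ separates them by at least $d/2$. Otherwise there is an integer $j\ge0$ with $2^{j+3}\le d<2^{j+4}$. Then $j\in J$, and $F_{2^j}$ separates $x$ and $x'$ by at least $2^{j-1}>d/32$.
\end{proof}

\subsection{Consequences for approximation}

By (\ref{eq:dist}), the points $(y,0)$ and $(y',0)$ are at distance $2\arsinh(r/2)$, where $r=\|y-y'\|$. This lies between $r/2$ and $r$ when $r\le1$, and is asymptotic to $r$ as $r\to0$. Shrinking a Euclidean embedding and placing it on the horosphere $t=0$ thus shows that $c_\cL(X)\le c_2(X)$. Composing an embedding in $\cL$ with the map of Theorem~\ref{thm:hilbert} gives the other half of (\ref{eq:intro1}).

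The binary tree $B_h$ has $2^{h+1}-1$ points, and Theorem~\ref{thm:known} gives $c_\cL(B_h)=1$ and $c_2(B_h)\ge\beta\sqrt{\log_2h}$. Finally, we may shrink the embedding of Theorem~\ref{thm:known}(4) to diameter at most $1$ and place it on the horosphere, which gives distortion at most $4c_2(X)$. We have proved the following.

\begin{corollary}\label{cor:alg}
The inequalities \textup{(\ref{eq:intro1})} hold for every metric space $X$ with $n\ge3$ points, and the factor $\sqrt{\log\log n}$ has the best possible order. An embedding of $X$ in $\cL$ with distortion at most $4C\sqrt{\log\log n}\;c_\cL(X)$ can be found in polynomial time. In particular, $c_\cL$ can be approximated within $O(\sqrt{\log\log n})$ in polynomial time.
\end{corollary}

\section{Metric spaces built from graphs}\label{sec:graphs}

Throughout this section, $\Gamma$ is a graph with $m$ vertices, at least one edge and maximum degree at most $4$, and $L\ge2$ is an even integer. We will establish the following theorem.

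\begin{theorem}\label{thm:tree}
A metric space $X=X(\Gamma,L)$ with $O(m^2L^3)$ points and all non-zero distances at least $1/L$ can be constructed, in time polynomial in $m$ and $L$, with these properties.
\begin{itemize}
\item[(1)] If $\Gamma$ is $3$-colourable then $\ctree(X)\le35L$.
\item[(2)] If $\Gamma$ is not $3$-colourable then $\ctree(X)\ge L^2/4$.
\end{itemize}
\end{theorem}

\subsection{Colourings and separations}

We first express colourability in terms of segments in a tree. The resulting problem is a relative of quartet compatibility, which Steel showed to be NP-complete \cite{Steel}. We need a version in which positive instances have solutions of bounded diameter.

Let $V$ consist of two points $a_0$ and $b_0$, together with six points $v_1,\ldots,v_6$ for each vertex $v$ of~$\Gamma$. The consecutive pairs in each sequence
\[
a_0,\ v_1,\ v_2,\ v_3,\ v_4,\ v_5,\ v_6,\ b_0
\]
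are called \emph{links}. For $i\in\{1,2,3\}$, the link $v_{2i-1}v_{2i}$ is the $i$th \emph{window} of $v$.

Next we introduce a set $Q$ of \emph{letters}. Each letter $q$ comes with two points $a_q$, $b_q\in V$ and a set $E_q$ of links.
\begin{itemize}
\item There is a letter $0$, with the points $a_0$ and $b_0$. The set $E_0$ consists of all links that are not windows.
\item There is a letter $q=(vw,i)$ for each edge $vw$ of $\Gamma$ and each $i\in\{1,2,3\}$. Its points are $a_q:=v_{2i}$ and $b_q:=w_{2i}$, and $E_q$ consists of the $i$th windows of $v$ and~$w$.
\end{itemize}

\begin{definition}
A \emph{weak solution} is a map $f$ from $V$ to a metric tree such that
\[
[f(a_q),f(b_q)]\not\subseteq\bigcup_{xx'\in E_q}[f(x),f(x')]\qquad\text{for every }q\in Q .
\]
A \emph{strong solution} consists of a combinatorial tree $S$ with edge set $Q$ and diameter at most~$9$, and a map $f$ from $V$ to the vertices of $S$, with the following property. Each edge $q$ lies on the path from $f(a_q)$ to $f(b_q)$, and does not lie on the path from $f(x)$ to $f(x')$ for any $xx'\in E_q$.
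\end{definition}

\begin{proposition}\label{prp:colour}
If $\Gamma$ is $3$-colourable then there is a strong solution. If there is a weak solution then $\Gamma$ is $3$-colourable.
\end{proposition}

\begin{proof}
Let $\chi$ be a proper colouring with values in $\{1,2,3\}$. We begin $S$ with the edge~$0$, and take $f(a_0)$ and $f(b_0)$ to be its two ends. We assign each letter $(vw,i)$ to one of $v$ and $w$ whose colour is not $i$.

For each vertex $v$ and each $i\ne\chi(v)$, we form a path from the letters $(vw,i)$ assigned to~$v$. It has at most four edges, and may have none. We attach it by one end to $f(a_0)$ if $i<\chi(v)$ and to $f(b_0)$ if $i>\chi(v)$, and we send both $v_{2i-1}$ and $v_{2i}$ to its other end. For $i=\chi(v)$ we let $f(v_{2i-1}):=f(a_0)$ and $f(v_{2i}):=f(b_0)$.

The tree $S$ has diameter at most $4+1+4$. The two ends of a link that is not a window are sent to the same side of the edge $0$. The path corresponding to a window uses no edge other than $0$. Finally, if $(vw,i)$ is assigned to $v$ then it lies on the path attached for $v$ and $i$, and so separates $f(v_{2i})$ from $f(w_{2i})$. Thus we have a strong solution.

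Conversely, let $f$ be a weak solution. Choose $z\in[f(a_0),f(b_0)]$ that lies on no segment corresponding to a link in $E_0$. For each vertex $v$, the seven segments corresponding to its links join $f(a_0)$ to $f(b_0)$, so one of them contains $z$. This one must correspond to a window, whose index we call $\chi(v)$. Suppose $vw$ is an edge of $\Gamma$ and $\chi(v)=\chi(w)=i$. The segments of the two $i$th windows meet at $z$, so their union contains $[f(v_{2i}),f(w_{2i})]$. This contradicts the condition for the letter $(vw,i)$. Hence $\chi$ is a proper colouring.
\end{proof}

\subsection{The space \texorpdfstring{$X(\Gamma,L)$}{X}}

An \emph{arc} is a directed edge carrying a label $q_r$, where $q\in Q$ and $r\in\{1,\ldots,L\}$. A word in the symbols $q_r$ and $q_r^{-1}$ describes a path of arcs, the exponent $-1$ indicating an arc directed against the path. Words are never reduced. The inverse of a word is obtained by reversing it and changing the sign of each exponent.

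For a letter $q$ and a non-empty set $P\subseteq Q$, we let
\[
\sigma_q:=q_L\,q_{L-1}^{-1}\,q_{L-2}\,q_{L-3}^{-1}\cdots q_2\,q_1^{-1}
\qquad\text{and}\qquad
\omega_P:=\Bigl(\prod_{q\in P}\sigma_q\sigma_q^{-1}\Bigr)^{9},
\]
where the product is taken in any fixed order. We join the points of $V$ by the following internally disjoint paths of arcs.
\begin{itemize}
\item For each link $e$, its ends are joined by a path with word $\omega_{P(e)}$, where $P(e):=\{q\in Q:e\notin E_q\}$. This set is non-empty because $\Gamma$ has an edge.
\item For each letter $q$, there is a path from $a_q$ to $b_q$ with word $\omega_{Q\setminus\{q\}}\;q_L\;\omega_{Q\setminus\{q\}}$. Its middle arc is the \emph{central arc} of $q$.
\end{itemize}
We divide each arc into $3L^2$ edges, called \emph{steps}. Let $X$ be the vertex set of the resulting connected graph, and let $\delta$ be its graph metric. There are $O(m)$ paths with $O(mL)$ arcs each, so $|X|=O(m^2L^3)$.

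Let $\gamma:[0,3]\to\R^2$ be the triangular loop
\[
\gamma(s):=\begin{cases}(s,0)&\text{if }0\le s\le1,\\(2-s,s-1)&\text{if }1\le s\le2,\\(0,3-s)&\text{if }2\le s\le3.\end{cases}
\]
We give $(\R^2)^Q$ the maximum norm, and write $\gamma_q$ for the copy of $\gamma$ in the $q$th coordinate plane. Each $\gamma_q$ is $1$-Lipschitz and takes values in the unit ball.

We define $p:X\to(\R^2)^Q$ as follows. On an arc labelled $q_r$, the vertex that is $j$ steps from the tail is sent to $r\,\gamma_q(j/L^2)$. Both ends of every arc are sent to the origin, so $p$ is well defined. The metric on $X$ is
\begin{equation}\label{eq:metric}
d_X(x,x'):=\|p(x)-p(x')\|+\min\{1,\delta(x,x')/L\}.
\end{equation}
Distinct points are at distance at least $1/L$, and the two ends of a step are at distance at most $2/L$.

\subsection{The colourable case}

The word $\sigma_q$ acts as a switch. Its consecutive loops are close to one another and can be folded together in pairs. One pairing leaves nothing, and the other leaves essentially the loop $q_L$.

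To make this precise, let $(S,f)$ be a strong solution. We label each edge $q$ of $S$ by $q_L$ and direct it from the side of $f(a_q)$ to the side of $f(b_q)$. At every vertex of $S$, and for every label $q_r$, we attach two pendant arcs with that label, one directed outwards and one inwards. This gives a tree $S'$ whose diameter is at most $11$ arcs.

A \emph{tracing} of a word is a walk in $S'$ with one move for each symbol. The move for $q_r$ or $q_r^{-1}$ runs forwards or backwards, respectively, along an arc labelled $q_{r'}$ with $|r-r'|\le1$. If $r=1$, the move may instead stay at the current vertex.

The word $\sigma_q$ has two kinds of tracing.
\begin{itemize}
\item It has a closed tracing at any vertex of $S$. Each pair $q_rq_{r-1}^{-1}$ with $r$ even runs along an outward pendant arc labelled $q_r$ and returns.
\item It has a tracing from the tail of the edge $q$ to its head. The symbol $q_L$ runs along that edge. Each pair $q_r^{-1}q_{r-1}$ with $r\ge3$ odd runs along an inward pendant arc labelled $q_r$ and returns. The final symbol $q_1^{-1}$ stays put.
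\end{itemize}
Reversing these walks gives tracings of $\sigma_q^{-1}$. Each of the nine blocks of $\omega_P$ can therefore return to its starting vertex, or cross, in either direction, an adjacent edge of $S$ that belongs to $P$. It follows that $\omega_P$ has a tracing between any two vertices of $S$ that are joined by a path with all its edges in $P$.

By the definition of a strong solution, each path in the construction of $X$ has a tracing between the images under $f$ of its ends. For the path belonging to a letter $q$, we trace from $f(a_q)$ to the tail of $q$, along $q$, and from the head of $q$ to $f(b_q)$.

We give each arc of $S'$ length $3L$. Following the tracings at constant speed along each arc defines a map $g:X\to S'$ such that
\begin{equation}\label{eq:gup}
d_{S'}\bigl(g(x),g(x')\bigr)\le\min\{\delta(x,x')/L,\ 33L\}.
\end{equation}
Let $p':S'\to(\R^2)^Q$ send the point at distance $s$ from the tail of an arc labelled $q_r$ to $r\,\gamma_q(s/L)$. This map is $1$-Lipschitz, and the definition of a tracing gives
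\begin{equation}\label{eq:gclose}
\|p'(g(x))-p(x)\|\le1\qquad(x\in X).
\end{equation}

Finally, for each $x\in X$ we attach a new edge of length $3/2$ at $g(x)$ and place $x$ at its free end. Distinct points $x$ and $x'$ are then at distance
\[
\rho(x,x')=d_{S'}\bigl(g(x),g(x')\bigr)+3
\]
in the resulting metric tree. By (\ref{eq:gclose}),
\[
\rho(x,x')\ge\|p(x)-p(x')\|+1\ge d_X(x,x').
\]
For the reverse inequality we use (\ref{eq:gup}). If $\delta(x,x')<L$ then $\rho(x,x')\le4\le4L\,d_X(x,x')$. Otherwise $d_X(x,x')\ge1$, and $\rho(x,x')\le33L+3\le35L\,d_X(x,x')$. Thus
\begin{equation}\label{eq:yes}
d_X\le\rho\le35L\,d_X,
\end{equation}
which proves Theorem~\ref{thm:tree}(1).

\subsection{The non-colourable case}

Suppose $\ctree(X)<L^2/4$. We will produce a weak solution, using an argument of the kind that shows a cycle embeds badly in a tree~\cite{RR}. After rescaling, there is a map $f$ from $X$ to a metric tree such that
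\[
d_X(x,x')\le d_T\bigl(f(x),f(x')\bigr)\le D\,d_X(x,x'),\qquad\text{where }D<L^2/4 .
\]
The \emph{image} of a step $xx'$ is the segment $[f(x),f(x')]$, and the image of a set of steps is the union of their images. The image of a step has length at most $2D/L<L/2$, so each of its points is at distance less than $L/4$ from one of its ends.

Fix a letter $q$, and let $Z$ be the image of all steps on arcs whose letter is not $q$. We claim that
\begin{equation}\label{eq:claim}
[f(a_q),f(b_q)]\not\subseteq Z .
\end{equation}
Suppose otherwise. Divide the central arc of $q$, from tail to head, into three paths of $L^2$ steps each, with images $A_1$, $A_2$ and $A_3$. Let $A$ be the union of $A_1$, the segment $[f(a_q),f(b_q)]$, and the images of the two paths that join the central arc to $a_q$ and to $b_q$. Then $A$ is connected, $A\subseteq A_1\cup Z$, and $A$ contains the image of the head of the central arc. The connected sets $A$, $A_2$ and $A_3$ meet pairwise, so they have a common point $z$, by Lemma~\ref{lem:helly}.

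Hence there are points $x_1$, $x_2$, $x_3\in X$ whose images are at distance less than $L/4$ from~$z$, located as follows. The point $x_1$ lies on the first third of the central arc or on an arc whose letter is not $q$. The points $x_2$ and $x_3$ lie on the second and last thirds of the central arc. Let $(\xi_i,\eta_i)$ be the component of $p(x_i)$ in the $q$th plane. Then
\[
\eta_1=0,\qquad\xi_2+\eta_2=L\qquad\text{and}\qquad\xi_3=0 .
\]
On the other hand,
\[
\|p(x_i)-p(x_j)\|\le d_X(x_i,x_j)\le d_T\bigl(f(x_i),f(x_j)\bigr)<L/2
\]
for all $i$ and $j$. This gives the contradiction
\[
L=(\xi_2-\xi_3)+(\eta_2-\eta_1)<L,
\]
and so (\ref{eq:claim}) holds.

If $xx'$ is a link in $E_q$ then the path joining its ends has no arc with letter $q$, so $[f(x),f(x')]\subseteq Z$. By (\ref{eq:claim}), the restriction of $f$ to $V$ is a weak solution. Proposition~\ref{prp:colour} now shows that $\Gamma$ is $3$-colourable, and the proof of Theorem~\ref{thm:tree} is complete.

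\section{Hardness of approximation}\label{sec:hard}

Theorem~\ref{thm:tree} does not by itself give a lower bound for $c_\cL(X)$, because an embedding may shrink $X$ until the curvature has no effect. We now make such shrinking expensive.

\subsection{Controlling the scale}

Let $X=X(\Gamma,L)$ have $N$ points, and let $h\ge2$ be an integer such that
\begin{equation}\label{eq:h}
L^2\le\beta\sqrt{\log_2h}.
\end{equation}
We set
\[
\Lambda:=4LN\qquad\text{and}\qquad\eps:=\frac{1}{2hL^2\Lambda}.
\]
Let $B$ be $B_h$ with its metric multiplied by $\eps$. We form the metric space $Y$ by identifying the root of $B$ with the point $a_0\in X$, so that
\[
d_Y(x,b)=d_X(x,a_0)+d_B(a_0,b)\qquad(x\in X,\ b\in B).
\]

\begin{proposition}\label{prp:gap}
If $\Gamma$ is $3$-colourable then $c_{\HH^2}(Y)\le35L$. Otherwise $c_\cL(Y)\ge L^2/8$.
\end{proposition}

\begin{proof}
If $\Gamma$ is $3$-colourable, we attach the tree $B$ at the point $a_0$ of the tree in (\ref{eq:yes}). This shows that $\ctree(Y)\le35L$, and the first claim follows from (\ref{eq:chain}).

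Now let $f:Y\to\cL$ have distortion at most $D$, with scale $\lambda$, where $D<L^2/8$. If $\lambda<\Lambda$ then $f(B)$ has diameter at most $2h\eps\lambda D\le1$. Proposition~\ref{prp:short} then gives
\[
c_2(B_h)\le6D<L^2,
\]
contrary to (\ref{eq:h}) and Theorem~\ref{thm:known}(2).

Hence $\lambda\ge\Lambda$, and distinct points of $f(X)$ are at distance at least
\[
\Lambda/L=4N\ge2\log(3N^2).
\]
By Proposition~\ref{prp:long}, the set $f(X)$ embeds in a metric tree with distortion at most $2$. Thus $\ctree(X)\le2D<L^2/4$, and $\Gamma$ is $3$-colourable by Theorem~\ref{thm:tree}(2).
\end{proof}

\subsection{The choice of parameters}

\begin{theorem}\label{thm:hard}
There is an absolute constant $\kappa>0$ with the following property. If a polynomial-time algorithm approximates $c_\cL$ within $\kappa(\log\log n)^{1/4}$ then $\mathrm{P}=\mathrm{NP}$. This remains true if the distances in the input are integers bounded by a polynomial in $n$, and if $\cL$ is replaced by $\HH^k$ for any $k=k(n)\ge2$.
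\end{theorem}

\begin{proof}
We may take $\beta$ to be rational. Let $\Gamma$ be a graph as in Section~\ref{sec:graphs}. By adding isolated vertices, we may suppose that its number $m$ of vertices exceeds any given constant. Let $h:=\lceil\log_2m\rceil$, and let $L$ be the largest even integer with
\[
L^4\le\beta^2\lfloor\log_2h\rfloor .
\]
Then $L\ge2$ and (\ref{eq:h}) holds.

The space $Y$ can be constructed in time polynomial in $m$, and its number $n$ of points satisfies $m\le n=O(m^2L^3)$. Its distances are integer multiples of $\eps$ and are at most $L+2$, so division by $\eps$ turns them into integers bounded by a polynomial in $n$. There is an absolute constant $\kappa_0>0$ such that
\[
L\ge\kappa_0(\log\log n)^{1/4}
\]
for all large $m$.

By Proposition~\ref{prp:gap} and (\ref{eq:chain}), both $c_\cL(Y)$ and $c_{\HH^k}(Y)$ are at most $35L$ if $\Gamma$ is $3$-colourable, and both are at least $L^2/8$ otherwise. The ratio of these bounds is $L/280$. With $\kappa:=\kappa_0/281$, an algorithm as in the statement therefore decides whether $\Gamma$ is $3$-colourable. The result follows from Theorem~\ref{thm:known}(5).
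\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Isometric embedding is governed by a spectral condition in both Euclidean and hyperbolic space, but the two distortion problems behave differently. In Euclidean space, duality for semidefinite programs provides short certificates for lower bounds on distortion. Proposition~\ref{prp:gap} shows that, unless $\mathrm{NP}=\mathrm{coNP}$, there is no system of polynomially checkable certificates that bounds $c_\cL$ from below within a constant factor. At the same time, (\ref{eq:intro1}) limits what negative curvature can gain when the dimension is free. The gain is at most of order $\sqrt{\log\log n}$, and binary trees attain it.

We have not determined the exponent of $\log\log n$ in the best approximation ratio, which our results place between $1/4$ and $1/2$. The value $1/4$ arises because the reduction separates distortion of order $L$ from distortion of order $L^2$, while a binary tree of polynomial size controls the scale only if $L^2=O(\sqrt{\log\log n})$. It would also be interesting to know whether a metric space of bounded hyperbolic distortion can be embedded with bounded distortion in polynomial time, since the reduction does not exclude this.

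\appendix

\section{Two elementary lemmas}

\begin{lemma}\label{lem:sech}
For every $r\ge0$,
\[
\frac{2r^2}{2+r^2}\le2(1-\sech r)\le r^2 .
\]
In particular, $2(1-\sech r)\ge r^2/36$ if $r\le8$.
\end{lemma}

\begin{proof}
Comparing power series gives $1+r^2/2\le\cosh r\le e^{r^2/2}$. Hence
\[
1-\frac{r^2}{2}\le e^{-r^2/2}\le\sech r\le\frac{2}{2+r^2},
\]
which is equivalent to the two inequalities claimed. If $r\le8$ then $2/(2+r^2)\ge1/33$.
\end{proof}

\begin{lemma}\label{lem:helly}
Three connected subsets of a metric tree that meet pairwise have a common point.
\end{lemma}

\begin{proof}
A connected subset of a tree contains the segment between any two of its points. Choose a point from each of the three pairwise intersections. Each of the three segments between these points lies in one of the sets, a different set for each segment. The median of the three points lies on all three segments, and so in all three sets.
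\end{proof}

\end{document}
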